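\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\X}{{\sf X}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{An inf-sup formula for Lipschitz extensions preserving local constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
This note gives a short proof of the theorem of Di Marino, Gigli and Pratelli on Lipschitz extensions that preserve the asymptotic Lipschitz constant. The extension is an explicit inf-sup of cones, one for each ordered pair of points of the domain. We then show that the same function preserves the slope and both one-sided slopes, which recovers the results of De Ponti and Somaglia with a single extension.
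\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a subset of a metric space $(\X,\sfd)$ and let $g:C\to\R$ be $L$-Lipschitz. McShane \cite{McShane} extends $g$ to $\X$, with the same Lipschitz constant, by an envelope of cones:
\[
y\mapsto\inf_{p\in C}\big(g(p)+L\,\sfd(p,y)\big).
\]
Since all these cones have slope $L$, the extension can be steep near points at which $g$ is flat.

To measure this, write $\Lip(g,A)$ for the least $\ell\geq0$ such that $g$ is $\ell$-Lipschitz on $A$, and $B_r(x)$ for the open ball in $\X$. The \emph{asymptotic Lipschitz constant} of $g$ at $x\in C$ is
\[
\lip_a(g,x):=\inf_{r>0}\Lip\big(g,C\cap B_r(x)\big).
\]
For a function defined on all of $\X$, the same definition applies with $C=\X$. Our purpose is to give a simpler proof of the following result of Di Marino, Gigli and Pratelli.

\begin{thm}[{\cite[Theorem 1.1]{DGP}}]\label{thm:main}
Let $C$ be any subset of a metric space $(\X,\sfd)$, let $g:C\to\R$ be $L$-Lipschitz and let $\ep>0$. Then $g$ has an $(L+\ep)$-Lipschitz extension $f:\X\to\R$ with
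\begin{equation}\label{eq:main}
\lip_a(f,x)=\lip_a(g,x)\qquad\text{for every }x\in C.
\end{equation}
One can take $f$ bounded if $g$ is bounded, and with bounded support if $g$ has bounded support.
\end{thm}

A few remarks on the proof and on earlier work are in order.
\begin{itemize}
\item[a)] The idea is to interpolate $g$ at two points at a time, with a small deliberate error. For $p,q\in C$ we take a cone $h_{pq}$ with vertex at $p$ which passes slightly \emph{below} $g$ at $p$ and slightly \emph{above} $g$ at $q$, and we put $f:=\inf_p\sup_q h_{pq}$. The error ensures that, near $x\in C$, only pairs $p,q$ close to $x$ contribute. The slopes of the corresponding cones are almost difference quotients of $g$ near $x$.

\item[b)] The proof in \cite{DGP}, which to our knowledge is the only one in the literature, uses functions $g(p)+{\sf pen}_p(\sfd(p,\cdot))$. The convex profile ${\sf pen}_p$ is obtained by fixing a doubly infinite sequence of scales with controlled ratios and integrating a step function, built from those ratios and from the Lipschitz constants of $g$ at each scale. Estimates across neighbouring scales then show that these functions lie above $g$ by a definite margin away from $p$, and the margin localizes their infimum. We owe to \cite{DGP} this use of a margin. What we dispense with is the sequence of scales, the construction of the profiles and the estimates on them: here the margin is the identity \eqref{eq:values}, and the only Lipschitz constants to be computed in the construction are those of cones.

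\item[c)] Taking a max-min of two-point interpolants is a classical device, familiar from the lattice form of the Stone--Weierstrass theorem. For its use with locally flat Lipschitz functions and finite sets of points, see \cite[Section 2]{Aliaga} and \cite[Chapter 4]{Weaver}. Functions of cone type attached to two points also occur in \cite[Section 3, Step 5]{DS}, as lower barriers for the penalized functions. An inf-sup with quadratic corrections is moreover reminiscent of the regularization of Lasry and Lions \cite{LL}. No result from these works is needed below.

\item[d)] It was asked in \cite{DGP} whether the slope can be preserved in place of $\lip_a$. De Ponti and Somaglia \cite{DS} proved that it can, and likewise the ascending and the descending slope, by adapting the construction of \cite{DGP} to each quantity in turn. In Section \ref{sec:slopes} we check that our extension preserves all of them at once.
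\end{itemize}

\section{Proof of the main theorem}\label{sec:proof}

The only tool is the standard fact behind McShane's formula.

\begin{lem}\label{lem:env}
If the infimum or the supremum of a family of $\ell$-Lipschitz functions $u_i:A\to\R$ is finite at one point of $A\subset\X$, then it is finite and $\ell$-Lipschitz on $A$.
\end{lem}
\begin{proof}
For $y,z\in A$, take the infimum or the supremum over $i$ in $u_i(y)\leq u_i(z)+\ell\,\sfd(y,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $C\neq\emptyset$. Put $K:=L+\ep$ and $\psi(t):=\frac t2\min\{t,\ep\}$, so that $\psi$ is strictly increasing on $[0,\infty)$ and $\psi(0)=0$. For $p,q\in C$ define
\[
m_{pq}:=\frac{g(q)-g(p)}{\sfd(p,q)}+\min\{\sfd(p,q),\ep\}\quad\text{if }p\neq q,\qquad m_{pp}:=0,
\]
and consider on $\X$ the cone
\[
h_{pq}(y):=g(p)-\psi(\sfd(p,q))+m_{pq}\,\sfd(p,y).
\]
It is $|m_{pq}|$-Lipschitz, with $|m_{pq}|\leq K$, and by substitution
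\begin{equation}\label{eq:values}
h_{pq}(p)=g(p)-\psi(\sfd(p,q)),\qquad h_{pq}(q)=g(q)+\psi(\sfd(p,q)),\qquad h_{pp}\equiv g(p).
\end{equation}
The extension is
\[
f:=\inf_{p\in C}\phi_p,\qquad\text{where}\quad\phi_p:=\sup_{q\in C}h_{pq}.
\]

\medskip
\noindent\textbf{Step 1.} \emph{The function $f$ is a $K$-Lipschitz extension of $g$.}

By \eqref{eq:values}, for all $p,x\in C$ we have
\begin{equation}\label{eq:gap}
\phi_x(x)=g(x),\qquad\phi_p(x)\geq h_{px}(x)=g(x)+\psi(\sfd(p,x)).
\end{equation}
Hence $f=g$ on $C$. By Lemma \ref{lem:env} every $\phi_p$ is $K$-Lipschitz, and then so is $f$.

\medskip
\noindent\textbf{Step 2.} \emph{The function $f$ satisfies \eqref{eq:main}.}

Fix $x\in C$ and $R>0$. Choose $\rho\in(0,R]$ with $2K\rho\leq\psi(R)$, and then $r\in(0,\rho]$ with $2Kr\leq\psi(\rho)$. Let $y\in B_r(x)$ and $p,q\in C$. If $\sfd(p,x)\geq\rho$, then \eqref{eq:gap} and the $K$-Lipschitz bound on $\phi_p$ and $\phi_x$ give
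\[
\phi_p(y)\geq g(x)+\psi(\rho)-Kr\geq g(x)+Kr\geq\phi_x(y),
\]
so all such $p$ can be dropped from the infimum. If $\sfd(p,x)<\rho$ and $\sfd(p,q)\geq R$, then $\sfd(p,y)<2\rho$ and
\[
h_{pq}(y)\leq g(p)-\psi(R)+2K\rho\leq g(p)=h_{pp}(y),
\]
so all such $q$ can be dropped from the supremum. Therefore
\begin{equation}\label{eq:local}
f=\inf_{p\in C\cap B_\rho(x)}\ \sup_{q\in C\cap B_R(p)}h_{pq}\qquad\text{on }B_r(x).
\end{equation}
The points $p,q$ in \eqref{eq:local} lie in $B_{2R}(x)$ and satisfy $\sfd(p,q)<R$, so that $|m_{pq}|\leq\Lip(g,C\cap B_{2R}(x))+R$. Applying Lemma \ref{lem:env} twice, we get
\[
\lip_a(f,x)\leq\Lip\big(f,B_r(x)\big)\leq\Lip\big(g,C\cap B_{2R}(x)\big)+R.
\]
Letting $R\to0$ gives $\lip_a(f,x)\leq\lip_a(g,x)$. The reverse inequality holds because $f$ extends $g$.

\medskip
\noindent\textbf{Step 3.} \emph{Boundedness and bounded support can be retained.}

As in \cite{DGP}, we truncate and cut off. If $|g|\leq M$ with $M>0$, replace $f$ by $\max\{-M,\min\{f,M\}\}$. This is still an extension of $g$, and its Lipschitz constant has not increased on any set.

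If the support of $g$ lies in an open ball $B$, then $g$ is bounded, being Lipschitz. Take an extension $f$ with $|f|\leq M$ as above, with $\ep/2$ in place of $\ep$, and put $\chi:=\max\{0,1-\frac{\ep}{2M}\sfd(\cdot,B)\}$. Then $\chi f$ extends $g$, has bounded support, and satisfies
\[
\Lip(\chi f,A)\leq\Lip(f,A)+\Lip(\chi,A)\,\sup_A|f|\qquad\text{for every nonempty }A\subset\X.
\]
Taking $A=\X$ shows that $\chi f$ is $(L+\ep)$-Lipschitz. For $A=B_r(x)$ with $x\in C$, the last term tends to $0$ as $r\to0$: either $x\in B$, and then $\chi=1$ near $x$, or $f(x)=g(x)=0$. Thus $\chi f$ also satisfies \eqref{eq:main}.
\end{proof}

\section{Application to slopes}\label{sec:slopes}

Formula \eqref{eq:local} also controls difference quotients with one endpoint fixed at $x$. We write $t^\pm:=\max\{\pm t,0\}$.

\begin{defn}[Slopes]
For $g:C\to\R$, $x\in C$ and $R>0$ put
\[
S_R^\pm(g,x):=\sup\Big\{\frac{(g(z)-g(x))^\pm}{\sfd(x,z)}\ :\ z\in C\cap B_R(x),\ z\neq x\Big\},
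\]
with $\sup\emptyset:=0$. The ascending and descending slopes of $g$ at $x$ are $\lip^\pm(g,x):=\inf_{R>0}S_R^\pm(g,x)$, and the slope is $\lip(g,x):=\max\{\lip^+(g,x),\lip^-(g,x)\}$.
\end{defn}

The next statement contains the two main theorems of \cite{DS}.

\begin{thm}\label{thm:slopes}
In addition to the conclusions of Theorem \ref{thm:main}, the extensions built in Section \ref{sec:proof} satisfy
\[
\lip^+(f,x)=\lip^+(g,x),\qquad\lip^-(f,x)=\lip^-(g,x),\qquad\lip(f,x)=\lip(g,x)
\]
for every $x\in C$.
\end{thm}
\begin{proof}
Since $f$ extends $g$, it is enough to prove $\lip^\pm(f,x)\leq\lip^\pm(g,x)$. Consider first $f=\inf_p\sup_q h_{pq}$. Let $x,R,\rho,r$ be as in Step 2, let $y\in B_r(x)$ and put $s_\pm:=S_R^\pm(g,x)+R$. Choosing $p=x$ in \eqref{eq:local} gives
\[
f(y)\leq\sup_{q\in C\cap B_R(x)}h_{xq}(y)\leq g(x)+s_+\,\sfd(x,y).
\]
For a lower bound, let $p\in C\cap B_\rho(x)$. If $g(p)\geq g(x)$, then $h_{pp}(y)\geq g(x)$. Otherwise $0<m_{px}\leq s_-$, and
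\[
h_{px}(y)\geq h_{px}(x)-s_-\,\sfd(x,y)\geq g(x)-s_-\,\sfd(x,y).
\]
Both $q=p$ and $q=x$ are allowed in \eqref{eq:local}, so $f(y)\geq g(x)-s_-\,\sfd(x,y)$. Hence $\lip^\pm(f,x)\leq s_\pm$, and we let $R\to0$.

It remains to consider the two modifications in Step 3. Truncation does not increase $(f(y)-f(x))^\pm$. Multiplication by $\chi$ changes nothing near a point of $B$, while at $x\in C\setminus B$ we have $f(x)=0$, and $(\chi f)^\pm\leq f^\pm$ on $\X$. So neither operation increases $\lip^\pm$ at any point of $C$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Aliaga}
R.~J.~Aliaga, \emph{Lipschitz-free spaces and purely 1-unrectifiable metric spaces}, arXiv:2606.02918 (2026).

\bibitem{DS}
N.~De Ponti and J.~Somaglia, \emph{Global Lipschitz extension preserving the slope}, arXiv:2507.20642 (2025).

\bibitem{DGP}
S.~Di Marino, N.~Gigli and A.~Pratelli, \emph{Global Lipschitz extension preserving local constants}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{31} (2020), 757--765; arXiv:2007.10011.

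\bibitem{LL}
J.-M.~Lasry and P.-L.~Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.

\bibitem{McShane}
E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Weaver}
N.~Weaver, \emph{Lipschitz Algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}
\end{document}
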